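\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem*{teomain}{Theorem \ref{main}}
\newtheorem*{teoarb}{Theorem \ref{arb}}
\theoremstyle{definition}
\newtheorem{dfn}[teo]{Definition}
\newtheorem{ex}[teo]{Example}
\newtheorem{oss}[teo]{Remark}
\newtheorem*{question}{The Monotonicity Question}

\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\C}{\mathbb{C}}

\title{The volume of alternating knots is not monotone under smoothing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how the hyperbolic volume of an alternating link changes when a crossing is smoothed. We show that, unlike the determinant, the volume is not monotone under minors of the Tait graph. There are alternating knots whose volume drops at each of arbitrarily many consecutive steps as crossings are added to a twist region, and passing to a minor can increase the volume by an arbitrarily large amount. In contrast, the volume of an alternating arborescent link is strictly increasing in the size of each weight, once all the weights exceed a universal constant.

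Both results come from opening an ideal vertex of a right-angled polyhedron into an edge, and following the volume along the resulting deformations.
\end{abstract}

\tableofcontents

\section{Introduction}

An alternating link diagram is encoded by its Tait graph, and the two smoothings of a crossing correspond to deleting and contracting an edge. The determinant of the link counts the spanning trees of this graph, so it cannot increase under smoothing. The hyperbolic volume of an alternating link is known to follow the logarithm of its determinant closely in examples (see \cite{ckp}), and this raises the following question.

\begin{question}
Let $K$ and $K'$ be hyperbolic links with reduced alternating diagrams, the second obtained from the first by smoothing crossings. Is $\vol(K')\le\vol(K)$? In particular, does the volume increase whenever a crossing is added to a twist region of an alternating diagram?
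\end{question}

We have not found this stated as a formal conjecture. The closest statement in print is a conjecture on crossing changes in \cite{ckp}, which we discuss in Section \ref{sec:related}. We answer both parts of the question in the negative.

\begin{teomain}
For all $m,N\ge1$ there are hyperbolic knots $K_1,\dots,K_N$ with reduced alternating diagrams $D_1,\dots,D_N$ such that:
\begin{itemize}
\item the diagrams agree outside one twist region, in which $D_n$ has $n$ crossings;
\item every other twist region has at least $m$ crossings;
\item $\vol(K_1)>\vol(K_2)>\dots>\vol(K_N)$.
\end{itemize}
\end{teomain}

Monotonicity also fails up to any additive constant (Corollary \ref{cor:large}).

The Tait graphs in Theorem \ref{main} are assembled from copies of the tetrahedral graph. Tait graphs with no tetrahedral minor correspond to arborescent links, which are described by weighted trees (Definition \ref{dfn:arb}). When the weights are large, these links behave in the opposite way.

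\begin{teoarb}
There is a universal constant $c$ with the following property. For every plane tree $T$ with at least two vertices, the alternating arborescent links $L(T,n)$ with all $|n_a|\ge c$ are hyperbolic, and their volume is strictly increasing in each $|n_a|$.
\end{teoarb}

The constant does not depend on the size of the tree or on its valences. By Theorem \ref{main}, no such constant exists for general alternating diagrams. We do not decide the case of arborescent links with small weights, and we do not estimate the size of the smallest counterexample.

The two theorems rest on one computation, which measures how Dehn filling a cusp shears another cusp. For the cusps that we consider, twisting both with the same handedness gives less volume than twisting them with opposite handedness. An alternating diagram forces opposite handedness in the arborescent case, and equal handedness along two opposite edges of a tetrahedron.

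Section \ref{sec:links} introduces the links we use and their polyhedral decompositions. Section \ref{sec:volume} recalls the deformation theory and derives a criterion for the volume to decrease under twisting. Theorem \ref{main} is proved in Section \ref{sec:main}, and Theorem \ref{arb} in Section \ref{sec:arb}.

\section{Belts and augmented links}\label{sec:links}

All links lie in the oriented $3$-sphere. The volume of a hyperbolic link is the volume of its complement.

\begin{dfn}
A \emph{belt} of a link $L$ is a component $\gamma$, together with a disc $\Delta$ bounded by $\gamma$ that meets $L\setminus\gamma$ transversely in two points. We write $\lambda$ for the longitude of $\gamma$ given by $\Delta$, and $\mu$ for its meridian. If $L$ is hyperbolic, the \emph{shape} $\tau$ of the belt is the ratio of the translation given by $\mu$ to the translation given by $\lambda$ on the cusp torus. We always take $(\lambda,\mu)$ to be a positive basis, so that $\im\tau>0$.
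\end{dfn}

Dehn filling along $\mu+j\lambda$ deletes $\gamma$ and inserts $2|j|$ crossings between the two strands through $\Delta$. Their handedness depends only on the sign of $j$. We say that a twist, or a crossing in it, is \emph{positive} if it has the handedness obtained for $j>0$. This notion does not involve an orientation of the link.

\begin{lem}[Adams \cite{adams}]\label{lem:half}
Let $L$ be a hyperbolic link with a belt of shape $\tau$. Let $L'$ be obtained by inserting one positive crossing between the two strands, next to $\Delta$. Then $L'$ is hyperbolic, $\vol(L')=\vol(L)$, and the belt of $L'$ has shape $\tau+\frac12$.
\end{lem}

\begin{proof}
The punctured disc $\Delta$ is isotopic to a totally geodesic thrice-punctured sphere. The complement of $L'$ is obtained by cutting along it and regluing by the isometry that exchanges the two strands \cite{adams}. On the cusp torus of the belt this isometry is the translation by $\lambda/2$. The new meridian therefore translates by $\mu+\lambda/2$, half of the change produced by a positive full twist.
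\end{proof}

\begin{dfn}
Let $\Gamma$ be a connected plane graph with an integer $n_e\ge0$ on each edge. Thicken the vertices to discs and the edges to bands, and put $n_e$ positive crossings in the band of $e$. The boundary of this surface is a \emph{banded link}. It is \emph{augmented} if we add belts around some of the bands.
\end{dfn}

The diagram of a banded link is alternating. Its Tait graph is obtained from $\Gamma$ by replacing each edge $e$ with a path of $n_e$ edges, or contracting it if $n_e=0$.

More generally, take a prime twist-reduced diagram with at least two twist regions. Put a belt around each twist region and remove all the crossings. The result is a \emph{flat fully augmented link}. It is symmetric under reflection in the projection sphere. We need the following description of its complement, due to Agol and D.~Thurston \cite[Appendix]{lack}; see also \cite{purcell}.

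\begin{teo}\label{teo:fal}
The complement of a flat fully augmented link is hyperbolic. It is the union of two copies of a right-angled ideal polyhedron $P$, exchanged by the reflection. The faces of $P$ are white or shaded, and the following hold.
\begin{enumerate}
\item The white faces correspond to the regions into which the link and the discs of the belts cut the projection sphere. Their circles at infinity form a circle packing.
\item There is one tangency for each belt, between the regions $F,F'$ that it pierces, and one for each arc of the link between consecutive discs.
\item The shaded faces are the triangles in the interstices of the packing. The two triangles at the tangency of a belt are glued by a parabolic $g$ fixing that point. It preserves $F$ and $F'$, and sends the third circle $V$ of one interstice to the third circle $V'$ of the other.
\item Write $r_W$ for the reflection in a white face $W$. The belt has $\lambda=r_Fr_{F'}$ and $\mu=g$, up to inverses. The meridians of the other components are the products of the two reflections at the remaining tangencies.
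\end{enumerate}
\end{teo}

\begin{oss}\label{rem:pres}
By the Poincar\'e polyhedron theorem, the link group has index two in the group generated by the $r_W$ and by one element $g$ for each belt, with relations
\begin{equation}\label{eq:pres}
r_W^2=1,\qquad gr_Fg^{-1}=r_F,\qquad gr_{F'}g^{-1}=r_{F'},\qquad gr_Vg^{-1}=r_{V'}.
\end{equation}
\end{oss}

\begin{ex}\label{ex:bor}
The flat fully augmented link of a diagram with two twist regions is the Borromean link. We call its complement $\mathcal B$. The packing consists of four mutually tangent circles $A,B,C,D$, and $P$ is the regular ideal octahedron. The two belts $e$ and $f$ correspond to the tangencies $A\cap B$ and $C\cap D$.
\end{ex}

\begin{ex}\label{ex:tet}
Take the banded link of the tetrahedral graph with no crossings, and put a belt around each of the six bands. We call its complement $\mathcal M$. The packing consists of four mutually tangent circles $A,B,C,D$, one for each face of the tetrahedron, and of the four circles inscribed in their interstices, one for each vertex.

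We denote by $e$ the edge between the faces $A$ and $B$, and by $f$ the opposite edge, between $C$ and $D$. The other four are the \emph{side edges}. Belts carry the names of their edges.
\end{ex}

\section{Deformations and the volume function}\label{sec:volume}

\subsection{Hyperbolic Dehn filling and the Schl\"afli formula}

The next statement collects results of Thurston \cite[Chapters 4 and 5]{thurston} and of Neumann and Zagier \cite{nz}. See also \cite[Appendix B]{bp} for (1), and \cite{hodgson} for (4).

\begin{teo}\label{teo:nz}
Let $M$ be an oriented hyperbolic $3$-manifold of finite volume, with a positive basis $(\lambda_i,\mu_i)$ on each of its $h$ cusps. For $u\in\C^h$ near $0$ there is a hyperbolic structure $M_u$ in which $\lambda_i$ and $\mu_i$ have logarithmic holonomies $u_i$ and $v_i=u_i\tau_i(u)$. Each $\tau_i$ is holomorphic and even in each variable. Moreover:
\begin{enumerate}
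\item The $i$-th cusp is complete exactly when $u_i=0$, and then $\tau_i(u)$ is its shape. Every representation close to the holonomy of $M$ is conjugate to the holonomy of some $M_u$ with $u$ small.
\item Fill some of the cusps along sufficiently long slopes $p_i\mu_i+q_i\lambda_i$. The result is hyperbolic. It is the completion of $M_u$, where $p_iv_i+q_iu_i=2\pi i$ at the filled cusps and $u_i=0$ at the others. As the slopes grow, $u\to0$ and the volume tends to $\vol(M)$.
\item If a single cusp, of shape $\tau$, is filled along $p\mu+q\lambda$, the volume is
\[
\vol(M)-\frac{\pi^2\im\tau}{|p\tau+q|^2}+O\left(\frac1{p^4+q^4}\right).
\]
\item The volume satisfies the Schl\"afli formula
\[
d\vol(M_u)=\frac12\sum_i\big(\re v_i\;d\im u_i-\re u_i\;d\im v_i\big).
\]
\end{enumerate}
If $M$ has a geometric ideal triangulation, then $M_u$ is obtained by varying the shapes of its tetrahedra.
\end{teo}

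\subsection{Cyclic covers along a belt}

Let $L$ be a link with a belt $\gamma$. Cutting the exterior of $\gamma$ along $\Delta$ turns $L\setminus\gamma$ into a tangle $t$, with two ends on the left and two on the right. It may have closed components. Let $L_{k,n}$ be the link formed by a circular row of $k$ copies of $t$, followed by a twist with $n$ positive crossings.

We compute its volume by viewing it as a cover of a Dehn filling of a fixed manifold. Neumann and Reid used this device for chain links \cite{nr}.

\begin{prop}\label{prop:cover}
Suppose that $L$ is hyperbolic and that its belt has shape $\tau$. Fix $n\ge1$. For all large primes $k$ the link $L_{k,n}$ is hyperbolic, and
\[
\vol(L_{k,n})=k\vol(L)-\frac{\pi^2\im\tau}{k|\tau|^2}
+n\,\frac{\pi^2\re\tau\,\im\tau}{k^2|\tau|^4}+O(k^{-3}).
\]
In particular, if $\re\tau<0$, then for every $N$ and all large primes $k$
\[
\vol(L_{k,1})>\vol(L_{k,2})>\dots>\vol(L_{k,N}).
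\]
\end{prop}

\begin{proof}
Assume that $k>n$ is an odd prime. The linking number with $\gamma$ defines a $k$-fold cyclic cover of the complement of $L$. This cover is the complement of $L_{k,0}$ together with a belt, whose meridian and longitude are the lifts of $k\mu$ and $\lambda$.

Suppose that $n$ is even. The slope $k\mu+\frac n2\lambda$ is primitive and lifts to the cover. Filling the cover along the lift inserts $n$ positive crossings. Hence the complement of $L_{k,n}$ is a $k$-fold cover of the filling of $L$ along this slope. By Theorem \ref{teo:nz} it is hyperbolic for large $k$, and
\begin{equation}\label{eq:vol}
\vol(L_{k,n})=k\left(\vol(L)-\frac{\pi^2\im\tau}{|k\tau+n/2|^2}+O(k^{-4})\right).
\end{equation}

Suppose that $n$ is odd. Apply the same construction to the link $L'$ of Lemma \ref{lem:half}, with the primitive slope $k\mu+\frac{n-k}2\lambda$. Since
\[
k\left(\tau+\tfrac12\right)+\tfrac{n-k}2=k\tau+\tfrac n2,
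\]
we get a hyperbolic link whose volume is given by the right-hand side of \eqref{eq:vol}. This link is a circular row of $k$ copies of $t$, each followed by one positive crossing, with $k-n$ negative crossings added in one place. Flypes bring all these crossings together, where they cancel to leave $n$ positive ones. In the process some copies of $t$ are turned over. The link therefore differs from $L_{k,n}$ by a sequence of mutations. Mutation preserves hyperbolicity and volume \cite{rub}, so \eqref{eq:vol} holds in this case too.

It remains to substitute in \eqref{eq:vol} the expansion
\[
|k\tau+n/2|^{-2}=\frac1{k^2|\tau|^2}-\frac{n\re\tau}{k^3|\tau|^4}+O(k^{-4}).\qedhere
\]
\end{proof}

\section{The failure of monotonicity}\label{sec:main}

\subsection{Related results}\label{sec:related}

Several known facts point towards a positive answer to the Monotonicity Question.

\textbf{Right-angled volumes are monotone.}

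If the Tait graph is $3$-connected, the projection graph of the link is the $1$-skeleton of a right-angled ideal polyhedron. Belletti proved that the volume of this polyhedron does not increase when an edge of the Tait graph is contracted, or dually deleted, as long as the graph stays $3$-connected \cite[Proposition 4.4]{belletti}. Theorem \ref{main} shows that the volume of the link complement is not monotone under minors.

\textbf{Twisting is eventually monotone.}

Fix a diagram whose augmentation at one twist region is hyperbolic. By Theorem \ref{teo:nz}(3) and Lemma \ref{lem:half}, the volume increases with the number of crossings in that region once this number is large. Theorem \ref{main} shows that the threshold is not uniform among alternating knots, even when all the other twist regions are long.

\textbf{Small knots behave well under crossing changes.}

It is conjectured in \cite[Section 1.2]{ckp} that changing a crossing of an alternating hyperbolic knot lowers the volume, and this is reported there to hold up to $18$ crossings. A crossing change usually leaves the class of alternating links, whereas our question is internal to that class. The two overlap for a crossing in a twist region, where a crossing change has the effect of two smoothings. The knots of Theorem \ref{main} with $n\ge3$ therefore do not satisfy that inequality either, and they lie beyond the range of those computations.

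\subsection{Proof of the main theorem}

\begin{teo}\label{main}
For all $m,N\ge1$ there are hyperbolic knots $K_1,\dots,K_N$ with reduced alternating diagrams $D_1,\dots,D_N$ such that:
\begin{itemize}
\item the diagrams agree outside one twist region, in which $D_n$ has $n$ crossings;
\item every other twist region has at least $m$ crossings;
\item $\vol(K_1)>\vol(K_2)>\dots>\vol(K_N)$.
\end{itemize}
\end{teo}

The proof depends on the following formula, which is established in Section \ref{sec:shape}.

\begin{prop}\label{prop:shape}
Deform $\mathcal B$ or $\mathcal M$ so that all cusps except $f$ stay complete, and let $u$ be the logarithmic holonomy of the longitude of $f$. For small $u$ the shape of the belt $e$ is
\[
\tau_e=\frac i2\cosh\frac u4\quad\text{in }\mathcal B,
\qquad\qquad
\tau_e=i+\frac i2\cosh\frac u4\quad\text{in }\mathcal M.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
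We proceed in three steps.

\textbf{Step 1. A belt with $\re\tau<0$.}

Fill the belt $f$ of $\mathcal M$ along $\mu+j\lambda$, with $j\ge m$ large. The result is the complement of a hyperbolic augmented banded link $L$. It has $2j$ positive crossings in the band $f$, and belts around the other five bands. By Theorem \ref{teo:nz}(2), its hyperbolic structure has
\[
u=\frac{2\pi i}{j+\tau_f(u)}.
\]
As $j\to\infty$, the number $\tau_f(u)$ tends to the shape of $f$ in $\mathcal M$, which lies in the upper half-plane. For large $j$ both the real and the imaginary part of $j+\tau_f(u)$ are therefore positive, and the same holds for the small number $u$. Proposition \ref{prop:shape} gives
\[
\re\tau_e=-\frac12\,\sinh\frac{\re u}4\,\sin\frac{\im u}4<0.
\]
We fix such a $j$.

\textbf{Step 2. Augmented links with decreasing volumes.}

Apply Proposition \ref{prop:cover} to $L$ and the belt $e$. For a large prime $k$, the links $J_n=L_{k,n}$ with $1\le n\le N$ are hyperbolic, and
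\begin{equation}\label{eq:chain}
\vol(J_1)>\dots>\vol(J_N).
\end{equation}
Call the tetrahedral graph with $e$ removed a \emph{diamond}, and the endpoints of $e$ its \emph{tips}. Then $J_n$ is an augmented banded link on the following graph: a chain of $k$ diamonds joined tip to tip, closed up by one more edge. This last edge carries $n$ crossings. Each copy of $f$ carries $2j$ crossings. Each of the $4k$ side edges carries a belt and no crossings.

\textbf{Step 3. Passing to alternating knots.}

In every diamond, insert one positive crossing in the side band between $A$ and $C$, and one in the side band between $A$ and $D$. In the first diamond only, also insert one in the side band between $B$ and $C$. By Lemma \ref{lem:half}, this preserves hyperbolicity and all the volumes in \eqref{eq:chain}.

Now fill all $4k$ belts along $\mu+l\lambda$, and call the resulting links $K_1,\dots,K_N$. Take $l\ge m$ large. By Theorem \ref{teo:nz}(2), these finitely many links are hyperbolic and their volumes still decrease strictly. They are banded links, so their diagrams $D_n$ are alternating. The diagrams are reduced, because their Tait graphs are $2$-connected and have no loops. The twist regions are the bands, and they have the required numbers of crossings.

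It remains to count components, and for this we may ignore full twists. With no crossings, the tangle of a diamond consists of two strands running from left to right, along $A$ and $B$, and two circles, around $C$ and $D$. The crossings between $A$ and $C$ and between $A$ and $D$ merge both circles into the first strand. So every diamond except the first joins its ends as an untwisted band does, and has no closed component.

In the first diamond, say that $C$ is the face at the left tip. Follow the strand that enters from the left along $A$. It crosses over to $C$, runs along $f$, crosses over to $B$, and leaves on the left. The rest of the tangle is a single arc joining the two right ends. These two arcs are connected around the circular row by two parallel strands, so $K_n$ is a knot for either parity of $n$.
\end{proof}

\begin{cor}\label{cor:large}
There are $\epsilon>0$ and hyperbolic alternating links $Y_r,Y'_r$, for $r\ge1$, such that $Y'_r$ is obtained by smoothing crossings of a reduced alternating diagram of $Y_r$, and
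\[
\vol(Y'_r)\ge(1+\epsilon)\vol(Y_r),\qquad \vol(Y_r)\to\infty.
\]
\end{cor}

\begin{proof}
Take $J_1$ and $J_2$ as in \eqref{eq:chain}, and choose $\epsilon>0$ with $\vol(J_1)>(1+\epsilon)\vol(J_2)$. Pick one side belt, and pass to the $r$-fold cyclic covers along it. These are the complements of two augmented banded links on the same plane graph, with volumes $r\vol(J_1)$ and $r\vol(J_2)$. They differ only in $r$ bands, which carry one crossing in the first link and two in the second. Fill all the belts of both links along $\mu+l\lambda$, with $l$ large depending on $r$. By Theorem \ref{teo:nz}(2), the resulting links $Y'_r$ and $Y_r$ have the required properties.
\end{proof}

\subsection{Proof of Proposition \ref{prop:shape}}\label{sec:shape}

We push the circles $C$ and $D$ into each other, so that the ideal vertex $f$ of $P$ opens into an edge with a small dihedral angle $\theta$. This computes $\tau_e$ for imaginary $u$, and holomorphicity gives the rest.

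Normalize the packing so that $A$ and $B$ are the lines $\im z=\pm\frac12$. For small $\theta\ge0$ put $s=\cos(\theta/2)$. Let $C$ and $D$ be the circles of diameter $1$ centered at $-s/2$ and $s/2$. They are tangent to $A$ and $B$, and they cross at the angle $\theta$. In the case of $\mathcal M$, add the four inscribed circles $V_{ABC},V_{ABD},V_{ACD},V_{BCD}$, as in Figure \ref{fig:circles}. The first two have diameter $1$ and centers $\mp(1+s/2)$. The last two are exchanged by complex conjugation. For $\theta=0$ we recover the packings of Examples \ref{ex:bor} and \ref{ex:tet}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=2.3]
\draw[thick] (-2.2,0.5)--(2.2,0.5) node[right]{$A$};
\draw[thick] (-2.2,-0.5)--(2.2,-0.5) node[right]{$B$};
\draw[thick] (-0.47,0) circle[radius=0.5] node{$C$};
\draw[thick] (0.47,0) circle[radius=0.5] node{$D$};
\draw (-1.47,0) circle[radius=0.5] node{$V_{ABC}$};
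\draw (1.47,0) circle[radius=0.5] node{$V_{ABD}$};
\draw (0,0.3896) circle[radius=0.1104];
\draw (0,-0.3896) circle[radius=0.1104];
\end{tikzpicture}
\caption{The deformed packing of $\mathcal M$, with the cusp $e$ at infinity.}\label{fig:circles}
\end{figure}

We now deform the generators of Remark \ref{rem:pres}. Each $r_W$ is the reflection in the deformed circle $W$. For a belt other than $f$, the circles $F$ and $F'$ are still tangent, and $V$ and $V'$ are still tangent to both. So there is a unique parabolic $g$ that fixes $F\cap F'$, preserves $F$ and $F'$, and sends $V$ to $V'$.

For the belt $f$ we have $(V,V')=(A,B)$ in $\mathcal B$, and $(V,V')=(V_{ACD},V_{BCD})$ in $\mathcal M$. Let $g$ be the inversion in the circle orthogonal to $C$, $D$ and $V$, followed by complex conjugation. It preserves $C$ and $D$, and sends $V$ to $V'$. For $\theta=0$ the two mirrors are tangent at $C\cap D$, so $g$ is the original parabolic.

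These elements depend continuously on $\theta$ and satisfy \eqref{eq:pres}. They define a path of representations $\rho_\theta$ of the link group, starting at the complete holonomy. By Theorem \ref{teo:nz}(1), $\rho_\theta$ is conjugate to the holonomy of one of the deformed structures. All tangencies other than $C\cap D$ persist. By Theorem \ref{teo:fal}(4), each cusp other than $f$ thus has a peripheral element with nontrivial parabolic holonomy, and so is complete. The longitude of $f$ is $r_Cr_D$, a rotation by $2\theta$. Hence $u=\pm2i\theta$ and
\[
s=\cos\frac\theta2=\cosh\frac u4.
\]

The longitude of $e$ is $r_Ar_B$, a vertical translation by $2$. Its meridian is the horizontal translation that sends $C$ to $D$ in $\mathcal B$, and $V_{ABC}$ to $V_{ABD}$ in $\mathcal M$. The length of this translation is $s$ in the first case and $2+s$ in the second. So $\tau_e$ equals $is/2$ in $\mathcal B$, and $i(2+s)/2$ in $\mathcal M$.

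This proves both formulas for small imaginary $u$. Since $\tau_e$ is holomorphic, they hold for all small $u$.\qed

\section{Arborescent links}\label{sec:arb}

\subsection{The monotonicity theorem}

\begin{dfn}\label{dfn:arb}
Let $T$ be a plane tree with a nonzero integer $n_a$ at each vertex $a$, and choose a root. Define tangles $t_a$ recursively, starting from the leaves. The tangle $t_a$ is a horizontal row made of the tangles $t_b$ of the children of $a$, each rotated by a right angle, and of a horizontal twist with $|n_a|$ crossings. The twist is positive if $n_a>0$ and negative otherwise. Closing the row of the root into a circular row gives the \emph{arborescent link} $L(T,n)$.

We say that $L(T,n)$ is \emph{alternating} if adjacent vertices have weights of opposite signs. This is exactly the condition for the diagram to alternate.
\end{dfn}

\begin{teo}\label{arb}
There is a universal constant $c$ with the following property. For every plane tree $T$ with at least two vertices, the alternating arborescent links $L(T,n)$ with all $|n_a|\ge c$ are hyperbolic, and their volume is strictly increasing in each $|n_a|$.
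\end{teo}

We build the hyperbolic structure from copies of $\mathcal B$. Then we let the weights vary continuously and show that the volume increases along the way.

Let $\mathcal B_{u,u'}$ be the structure on $\mathcal B$ in which the longitudes of the belts have logarithmic holonomies $u$ and $u'$, and the third cusp is complete. The two belts are exchanged by an orientation-preserving symmetry. So their meridians have logarithmic holonomies $u\tau(u,u')$ and $u'\tau(u',u)$, for a single function $\tau$. Cut each of the two octahedra of $\mathcal B$ into four ideal tetrahedra. We only consider $u,u'$ so small that these tetrahedra stay positively oriented.

The following lemma is proved in Section \ref{sec:glue}. We write $b\sim a$ when $a$ and $b$ are adjacent.

\begin{lem}\label{lem:glue}
Suppose that small complex numbers $u_a$ satisfy
\begin{equation}\label{eq:fill}
u_a\Big(\frac{n_a}2+\sum_{b\sim a}\tau(u_a,u_b)\Big)=2\pi i
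\end{equation}
at every vertex $a$ of $T$. Then $L(T,n)$ is hyperbolic, and its volume is the sum of $\vol(\mathcal B_{u_a,u_b})$ over the edges $ab$ of $T$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{arb}]
Since $\tau$ is even in each variable, we can write $\tau(u,u')=\frac i2h(u^2,u'^2)$ with $h$ holomorphic. The reflection of $\mathcal B$ preserves the meridians of the belts and reverses their longitudes. Hence $\tau(\bar u,\bar u')=-\overline{\tau(u,u')}$, and $h$ is real at real points. Proposition \ref{prop:shape} gives
\[
h(0,0)=1,\qquad \partial_2h(0,0)=\tfrac1{32}.
\]
Choose $\rho,H>0$ so that the structures above are defined for $|u^2|,|u'^2|\le\rho$, and so that on this bidisc
\[
|h-1|\le\tfrac12,\qquad \re\partial_2h>0,\qquad |\partial_1h|\le H,\qquad|\partial_2h|\le H.
\]
Choose $c$ with $c^2\ge128\pi^2/\rho$ and $c^2\ge1024\pi^2H$. None of these constants depends on $T$. From now on the weights are \emph{real} numbers, with $|n_a|\ge c$ and with opposite signs at adjacent vertices.

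\textbf{Step 1. Solving the equations.}

Put $x_a=u_a^2$ and
\[
z_a=n_a+i\sum_{b\sim a}h(x_a,x_b).
\]
Then \eqref{eq:fill} reads $u_a=4\pi i/z_a$. It therefore suffices to find a fixed point of the map $\Phi$ given by $\Phi_a(x)=-16\pi^2/z_a^2$ on the polydisc $\max_a|x_a|\le\rho$.

Let $d_a\ge1$ be the valence of $a$, and put $R_a=|n_a+id_a|\ge c$. We have $|z_a-(n_a+id_a)|\le d_a/2$, so $|z_a|\ge R_a/2$ and $\im z_a>0$. It follows that $|\Phi_a|\le64\pi^2/c^2\le\rho/2$, and
\begin{equation}\label{eq:contr}
\sum_b\left|\frac{\partial\Phi_a}{\partial x_b}\right|
\le\frac{32\pi^2}{|z_a|^3}\cdot2Hd_a\le\frac{512\pi^2H}{R_a^2}\le\frac12.
\end{equation}
Thus $\Phi$ is a contraction of the polydisc for the maximum norm. It has a unique fixed point, which depends smoothly on the weights by the implicit function theorem. Define
\[
\mathcal V(n)=\sum_{ab}\vol(\mathcal B_{u_a,u_b}).
\]
For integer weights, Lemma \ref{lem:glue} shows that $L(T,n)$ is hyperbolic with volume $\mathcal V(n)$.

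\textbf{Step 2. The derivative of the volume.}

Put $v_a=\sum_{b\sim a}u_a\tau(u_a,u_b)$. By \eqref{eq:fill}, $v_a=2\pi i-n_au_a/2$. Summing the Schl\"afli formula over the edges of $T$ gives
\[
d\mathcal V=\frac12\sum_a\big(\re v_a\;d\im u_a-\re u_a\;d\im v_a\big)
=\frac14\sum_a\re u_a\,\im u_a\;dn_a.
\]
Hence
\begin{equation}\label{eq:der}
\frac{\partial\mathcal V}{\partial|n_a|}=\frac{\eta_a}8,\qquad\text{where }\eta_a=\operatorname{sign}(n_a)\im x_a.
\end{equation}

\textbf{Step 3. The derivative is positive.}

The fixed point equation gives
\[
\im x_a=\kappa_a\re z_a=\kappa_a\Big(n_a-\sum_{b\sim a}\im h(x_a,x_b)\Big),
\qquad \kappa_a=\frac{32\pi^2\im z_a}{|z_a|^4}>0.
\]
The function $h$ is real at $(\re x_a,\re x_b)$. Integrating along the segment from this point to $(x_a,x_b)$, we get
\[
\im h(x_a,x_b)=\alpha_{ab}\im x_a+\beta_{ab}\im x_b.
\]
Here $\alpha_{ab}$ and $\beta_{ab}$ are the averages of $\re\partial_1h$ and $\re\partial_2h$ on the segment. In particular $|\alpha_{ab}|\le H$ and $0<\beta_{ab}\le H$. Since adjacent weights have opposite signs,
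\[
\eta_a=\kappa_a\Big(|n_a|-\sum_{b\sim a}\alpha_{ab}\eta_a+\sum_{b\sim a}\beta_{ab}\eta_b\Big).
\]
Take a vertex $a$ at which $\eta_a$ is smallest. Using $\eta_b\ge\eta_a$ and $\beta_{ab}>0$, we obtain
\[
\eta_a\Big(1+\kappa_a\sum_{b\sim a}(\alpha_{ab}-\beta_{ab})\Big)\ge\kappa_a|n_a|>0.
\]
By \eqref{eq:contr} we have $2Hd_a\kappa_a\le\frac12$, so the factor in parentheses is positive. The smallest $\eta_a$ is therefore positive, and \eqref{eq:der} concludes the proof.
\end{proof}

\subsection{Proof of Lemma \ref{lem:glue}}\label{sec:glue}

This is a version for incomplete structures of the belted sum of Adams \cite{adams}.

Add a belt $\gamma_a$ around the twist of each vertex $a$, and call the resulting link $\widehat L$. Seen from $a$, the diagram is a circular row made of the twist and of $d_a$ tangles, one for each neighbor of $a$. The belt $\gamma_a$ can be slid over these tangles. It therefore bounds $d_a$ twice-punctured discs with disjoint interiors, which separate the tangles from each other.

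Cut the complement of $\widehat L$ along all these discs. This leaves one block for each edge $ab$, bounded by two discs of $\gamma_a$ and two discs of $\gamma_b$. The block does not depend on the rest of the tree. From the tree with a single edge, we see that it is $\mathcal B$ cut along the discs of its two belts. The blocks around $a$ are glued in a cycle, and one of these gluings includes $n_a$ half twists.

Give the block of $ab$ the structure of $\mathcal B_{u_a,u_b}$. Each of its boundary discs is made of two shaded ideal triangles. Glue the blocks by the unique isometries between corresponding triangles. We check the edge equations and then examine the cusps.

\textbf{Edges.} Only the edges lying in the discs need attention. A disc of $\gamma_a$ has an edge $\varepsilon_0$ joining the two strands, and two edges $\varepsilon_1,\varepsilon_2$ joining the strands to the belt. Orient $\mu_a$, and use it to call the two sides of each disc positive and negative. In a block on the positive side, let $\pi i+\sigma_j$ be the sum of the logarithms of the tetrahedron shapes along $\varepsilon_j$.

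The three boundary curves of the disc then have logarithmic holonomies $\sigma_0+\sigma_1$, $\sigma_0+\sigma_2$ and $\sigma_1+\sigma_2$, up to sign. The first two are meridians of the strands, so they vanish. The third is $\lambda_a$. Hence
\[
\sigma_1=\sigma_2=-\sigma_0=\pm u_a/2.
\]
The sign is the same for all blocks, because $(\lambda_a,\mu_a)$ is a positive basis in each of them. The edge equations of $\mathcal B$ show that a block on the negative side contributes $\pi i-\sigma_j$. These numbers depend only on $u_a$, and a half twist merely exchanges $\varepsilon_1$ and $\varepsilon_2$. So the total along each edge is $2\pi i$, and we obtain a hyperbolic structure on the complement of $\widehat L$.

\textbf{Cusps.} Every component of $L(T,n)$ passes through some disc, so its meridian has logarithmic holonomy $0$. Its cusp is therefore complete.

The cusp torus of $\gamma_a$ is a cycle of $d_a$ annuli, one from each block around $a$. The annulus of the edge $ab$ contributes $u_a\tau(u_a,u_b)$ to the logarithmic holonomy of $\mu_a$. Since $\sigma_1=\sigma_2$, the two segments of each boundary curve of an annulus differ by a similarity with logarithmic holonomy $u_a/2$. A positive half twist thus contributes $u_a/2$, as in Lemma \ref{lem:half}, and a negative one contributes $-u_a/2$.

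The logarithmic holonomy of $\mu_a$ is therefore the left-hand side of \eqref{eq:fill}, which is $2\pi i$. By \cite[Chapter 4]{thurston}, the metric completion is the smooth hyperbolic manifold obtained by filling each belt along its meridian. This manifold is the complement of $L(T,n)$. The completion adds only closed geodesics, so its volume is the sum of the volumes of the blocks.\qed

\end{document}
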